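\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathrm H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1}.}

\begin{document}

\title{The sharp degree threshold for the shameful inequality\\ for chromatic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_G$ be the chromatic polynomial of a graph $G$ with $n$ vertices and maximum degree $\Delta$. The shameful inequality $P_G(q+1)/(q+1)^n\ge P_G(q)/q^n$ says that one more color does not make a random coloring less likely to be proper. It is false in general. Bartels and Welsh conjectured it for $q=n-1$ in 1995, and Dong proved it for $q\ge n-1$ in 2000. In terms of the maximum degree, Fadnavis proved it for $q\ge 36\Delta^{3/2}$, and Zhao, Kang and Wang recently proved it for $q\ge C\Delta$ with an absolute constant $C$. We show that the true threshold for integers $q$ is $(2+o(1))\Delta/\ln\Delta$. More precisely, for fixed $\eps>0$ and every large integer $q$, the inequality holds for all graphs with $\Delta\le\frac{1-\eps}{2}q\ln q$, and it fails for some bipartite graph with $\Delta\le\frac{1+\eps}{2}q\ln q$.
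\end{abstract}

\smallskip
\noindent\textbf{Keywords:} chromatic polynomial, shameful conjecture, mean color number, entropy

\smallskip
\noindent\textbf{Mathematics Subject Classification: 05C31, 05C15, 05D40}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its neighborhood and $d(v)$ for its degree, and $\Delta(G)$ is the maximum degree. For $S\subseteq V(G)$, the subgraphs induced by $S$ and by its complement are $G[S]$ and $G-S$, and $d_S(v)=|N(v)\cap S|$. The family of independent sets of $G$, including the empty set, is $\I(G)$. We put $[k]=\{1,\dots,k\}$ and $[0]=\emptyset$, and $\one(\cdot)$ is the indicator of an event.

Let $G$ have order $n$. The value $P_G(q)$ of its \emph{chromatic polynomial} at a positive integer $q$ is the number of \emph{proper $q$-colorings}, that is, maps $V(G)\to[q]$ under which adjacent vertices have different images. So $P_G(q)/q^n$ is the probability that a uniformly random map $V(G)\to[q]$ is proper. One expects this probability to grow with $q$:
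\begin{equation}\label{shame}
\frac{P_G(q+1)}{(q+1)^n}\ge\frac{P_G(q)}{q^n}.
\end{equation}
We call \eqref{shame} the \emph{shameful inequality}. A uniformly random proper $(q+1)$-coloring uses $(q+1)\bigl(1-P_G(q)/P_G(q+1)\bigr)$ colors on average. Thus \eqref{shame} also says that this average is at least as large for $G$ as for the edgeless graph of order $n$.

In 1995, Bartels and Welsh~\cite{BW} conjectured \eqref{shame} for $q=n-1$, and their statement became known as the shameful conjecture. After Seymour~\cite{Seymour} obtained a slightly weaker bound, Dong~\cite{Dong} proved \eqref{shame} for all real $q\ge n-1$ in 2000. Some condition on $q$ is needed. In an example credited to McDiarmid (see~\cite{Fadnavis}), the graph $K_{m,m}$ has $2$ proper $2$-colorings and $6(2^m-1)$ proper $3$-colorings, so it violates \eqref{shame} at $q=2$ when $m\ge10$.

In 2015, Fadnavis~\cite{Fadnavis} showed that a condition on the maximum degree suffices, by proving \eqref{shame} for $q\ge36\Delta(G)^{3/2}$. In 2026, Ning and Yang~\cite{NY} lowered the constant to $10$. Zhao, Kang and Wang~\cite{ZKW}, working on generalized Tur\'an problems, then proved that $P_G(x)/x^n$ is increasing for $x\ge C\Delta(G)$, where $C$ is an absolute constant. These results leave the following problem open.

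\begin{problem}\label{prob}
Let $q^*(\Delta)$ be the least positive integer such that \eqref{shame} holds for all graphs $G$ with $\Delta(G)\le\Delta$ and all integers $q\ge q^*(\Delta)$. How fast does $q^*(\Delta)$ grow?
\end{problem}

We solve Problem~\ref{prob}, including the leading constant, by the following result.

\begin{theorem}\label{main}
For every $0<\eps<1$ there is $q_0$ such that the following hold for every integer $q\ge q_0$.
\begin{enumerate}
\item[(i)] Every graph $G$ with $\Delta(G)\le\frac{1-\eps}{2}\,q\ln q$ satisfies \eqref{shame}. The inequality is strict if $G$ has an edge and $P_G(q+1)>0$.
\item[(ii)] Some bipartite graph $G$ with $\Delta(G)\le\frac{1+\eps}{2}\,q\ln q$ violates \eqref{shame}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
As $\Delta\to\infty$, we have $q^*(\Delta)=(2+o(1))\,\Delta/\ln\Delta$.
\end{corollary}

\noindent{\bf Remark}.
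Theorem~\ref{main}(i) places no restriction on the order, girth or clique number of $G$. It concerns integers $q$ only, whereas the results of~\cite{NY,ZKW} hold for real arguments. No statement for real arguments can have a sublinear threshold, because $P_{K_{\Delta+1}}(x)$ changes sign at each of $1,\dots,\Delta$. In particular, the range in Theorem~\ref{main}(i) is not free of chromatic roots, and our proof uses no information about them.

\medskip
Our starting point is the method by which Zhang and Dong~\cite{ZD} proved Welsh's log-concavity inequality $P_G(x)^2\ge P_G(x-1)P_G(x+1)$ for $x\ge n-1$. They expand $P_G(x)$ according to one color class, observe that the normalized terms form a weighting of $\I(G)$ that covers all vertices equally, and compare the expansions at consecutive arguments. We take their weighting at $q$ as a trial distribution for the expansion at $q+1$ and estimate its entropy. This gives \eqref{shame} up to a rounding loss. The loss is repaid either by vertices with very few available colors or by the dependence between the colors of adjacent vertices. The scale $\Delta/\ln\Delta$ enters through a count of the colors that can be cleared from a neighborhood, in the spirit of Molloy's work on triangle-free graphs~\cite{Molloy}. Part (ii) rests on the tendency of colorings of a random bipartite graph to divide the colors between the two sides, which was analyzed by Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV}. We prove the version that we need.

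Section~\ref{sec2} collects the tools, and Section~\ref{sec3} contains the three lemmas behind part (i). Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec4}, and Section~\ref{sec5} lists some remaining questions.

\section{Preliminaries}\label{sec2}

In this section, we bound the ratio $P_G(q+1)/P_G(q)$ by a weighted count of independent sets, and we give two ways to estimate such counts.

We use natural logarithms, with $0\ln0=0$. The entropy of a random variable $Y$ is $\Ent(Y)$. We need only the chain rule and the fact that conditioning does not increase entropy~\cite{CT}. For positive numbers $w_i$ and a probability vector $(\pi_i)$, Jensen's inequality gives
\begin{equation}\label{jensen}
\ln\sum_i w_i\ge\sum_i\pi_i\ln\frac{w_i}{\pi_i}.
\end{equation}
Let $h(t)=-t\ln t-(1-t)\ln(1-t)$. For $0\le a\le1$ and $0<b<1$,
\begin{equation}\label{hell}
h(b)+(a-b)h'(b)-h(a)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}\ge\bigl(\sqrt a-\sqrt b\bigr)^2,
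\end{equation}
because $\ln t\ge1-1/t$ shows that the two logarithmic terms are at least $2a-2\sqrt{ab}$ and $b-a$.

For a graph $F$ with positive vertex weights $z=(z_v)$, define
\[
Z_F(z)=\sum_{J\in\I(F)}\ \prod_{v\in J}z_v .
\]
For $0\le p\le1$ and $w>0$, define
\[
\Psi(p,w)=\max_{0\le t\le p}\bigl(h(t)+t\ln w\bigr).
\]
The function being maximized is concave, and the maximum is attained at $t=\min\{p,w/(1+w)\}$. Hence $\Psi(p,w)$ is nonnegative and concave in $p$, and $\Psi(0,w)=0$.

Part (ii) of the next lemma combines the random-order proof of the Caro--Wei bound (see~\cite{AS}) with the standard device of counting independent sets in a random induced subgraph (see, e.g.,~\cite{CM}).

\begin{lemma}\label{lem:Z}
Let $F$ be a graph on $[n]$ with positive vertex weights $z$, and let $q\ge1$.
\begin{enumerate}
\item[(i)] Let $I$ be any random independent set of $F$, and let $p_v=\Pr(v\in I\mid I\cap[v-1])$. Then for every $U\subseteq[n]$,
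\[
\ln Z_{F[U]}(z)\ge\sum_{v\in U}\E\,\Psi(p_v,z_v).
\]
\item[(ii)] If $qz_v\ge1$ for all $v$, then
\[
\ln Z_F(z)\ge\sum_{v}\frac{\ln(qz_v)}{q+d(v)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $t_v=\min\{p_v,z_v/(1+z_v)\}$. Form $Y$ by keeping each $v\in I\cap U$ with probability $t_v/p_v$, independently given $I$. Conditionally on $I\cap[v-1]$ and $Y\cap[v-1]$, a vertex $v\in U$ lies in $Y$ with probability $t_v$. So the chain rule gives $\Ent(Y)\ge\sum_{v\in U}\E\,h(t_v)$. Since $Y\in\I(F[U])$, it follows from \eqref{jensen} that
\[
\ln Z_{F[U]}(z)\ge\Ent(Y)+\E\sum_{v\in Y}\ln z_v\ge\sum_{v\in U}\E\bigl[h(t_v)+t_v\ln z_v\bigr]=\sum_{v\in U}\E\,\Psi(p_v,z_v).
\]

For (ii), let $S$ contain each vertex independently with probability $1/q$. Then $Z_F(z)=\E\,Z_{F[S]}(qz)$. Order $S$ uniformly at random, and let $J$ consist of the vertices of $S$ that precede all their neighbors in $S$. The set $J$ is independent, so $Z_{F[S]}(qz)\ge\prod_{v\in J}qz_v$. By Jensen's inequality,
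\[
\ln Z_F(z)\ge\sum_v\Pr(v\in J)\ln(qz_v)
\qquad\text{and}\qquad
\Pr(v\in J)=\frac1q\,\E\frac1{1+d_S(v)}\ge\frac1{q+d(v)}.\qedhere
\]
\end{proof}

Now let $G$ be a graph on $[n]$, let $q\ge2$ be an integer with $P_G(q)>0$, and let $\sigma$ be a uniformly random proper $q$-coloring of $G$. For each vertex $v$, define the random variables
\begin{equation}\label{defs}
\begin{aligned}
&L_v=[q]\setminus\sigma(N(v)), &\qquad& A_v=|L_v|, &\qquad& z_v=1/A_v,\\
&I=\sigma^{-1}(1), && x_v=\one(1\in L_v)/A_v, && p_v=\Pr(v\in I\mid I\cap[v-1]).
\end{aligned}
\end{equation}
Note that $A_v\ge1$, since $\sigma(v)\in L_v$. We have $\Pr(I=J)=P_{G-J}(q-1)/P_G(q)$ for $J\in\I(G)$, and $\Pr(v\in I)=1/q$ for every $v$. Up to a factor $q$, the distribution of $I$ is the weighting used in~\cite{ZD}.

\begin{lemma}\label{lem:basic}
With the notation \eqref{defs}, the following hold.
\begin{enumerate}
\item[(i)] $\ln\bigl(P_G(q+1)/P_G(q)\bigr)\ge\E\ln Z_G(z)$.
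\item[(ii)] If a random variable $f$ is determined by the colors of the vertices other than $v$, then $\E[f\,\one(v\in I)]=\E[fx_v]$. In particular, $p_v=\E[x_v\mid I\cap[v-1]]$.
\item[(iii)] If $f:[0,1]\to\mathbb R$ and $f(0)=0$, then $q\,\E f(x_v)=\E[A_vf(1/A_v)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sorting the proper $(q+1)$-colorings by their last color class gives
\[
P_G(q+1)=\sum_{J\in\I(G)}P_{G-J}(q).
\]
For $J\in\I(G)$, exactly $\prod_{v\in J}A_v$ proper $q$-colorings of $G$ agree with $\sigma$ outside $J$. Hence $P_G(q)\,\E\prod_{v\in J}z_v$ counts the proper $q$-colorings of $G-J$ that extend to $G$, and so it is at most $P_{G-J}(q)$. Summing over $J$ gives $P_G(q+1)\ge P_G(q)\,\E Z_G(z)$, and (i) follows from Jensen's inequality.

Given the other colors, $\sigma(v)$ is uniform on $L_v$, which proves (ii). By the symmetry of the colors, $\Pr(1\in L_v\mid A_v)=A_v/q$, which proves (iii).
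\end{proof}

Finally, put
\[
\tau=\frac q{q+1},\qquad \kappa=q\ln\Bigl(1+\frac1q\Bigr)<1,\qquad g(a)=a\,h(\tau/a)-\tau\ln a .
\]
The next lemma measures the rounding loss mentioned in the introduction.

\begin{lemma}\label{lem:g}
If $q\ge 2$ and $1\le a\le q$, then $g(a)\ge\kappa-(1/a-1/q)$.
\end{lemma}

\begin{proof}
We have $g(a)=-\tau\ln\tau-(a-\tau)\ln(1-\tau/a)$. Hence $g(q)=\kappa$, and
\[
g(a)=\tau-\tau\ln\tau-\gamma(1/a),\qquad\text{where}\quad\gamma(u)=\sum_{j\ge1}\frac{\tau^{j+1}u^j}{j(j+1)}.
\]
The function $\gamma$ is convex on $[0,1]$, and $\gamma(1)-\gamma(1/q)\le\tau^2\le1-1/q$. Thus $\gamma(u)-\gamma(1/q)\le u-1/q$ for $1/q\le u\le1$.
\end{proof}

\section{Key lemmas}\label{sec3}

Throughout this section, $0<\eps<1$ is fixed, $q$ is sufficiently large in terms of $\eps$, and the constants implicit in $O(\cdot)$ depend only on $\eps$. Put
\[
D=\frac{1-\eps}2\ln q\ge1,\qquad K=q^{\eps/2}.
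\]
Let $G$ be a graph on $[n]$ with $\Delta(G)\le qD$ and $P_G(q)>0$. In addition to \eqref{defs}, we use the random variables
\[
W=\{v:A_v\le K\},\qquad T_v=N(v)\cap I,\qquad \delta_v=\bigl(\sqrt{x_v}-\sqrt{p_v}\bigr)^2,
\]
\[
\lambda_v=\sum_{u\in N(v)}x_u,\qquad \lambda_v^+=\sum_{u\in N(v),\,u>v}x_u,
\]
and the nonnegative numbers
\begin{align*}
\Omega&=\E|W|, & \Xi&=\E\sum_{v\notin W}\Bigl(\frac1{A_v}-\frac1q\Bigr),\\
\Theta&=q\sum_v\E\,\delta_v, & \Gamma&=q\sum_v\E\bigl[x_v\min\{1,\lambda_v\}\bigr].
\end{align*}
The number $\Gamma$ does not depend on the labeling of the vertices, and $\min\{1,\cdot\}$ is subadditive. So, after reversing the labeling if necessary, we may assume that
\begin{equation}\label{order}
\Gamma\le2q\sum_v\E\bigl[x_v\min\{1,\lambda^+_v\}\bigr].
\end{equation}
We fix such a labeling. Inequality \eqref{shame} is equivalent to $\Lambda\ge0$, where
\[
\Lambda=q\ln\frac{P_G(q+1)}{P_G(q)}-n\kappa .
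\]
We first give two lower bounds for $\Lambda$. In each of them $\Xi$ is a loss, and we then show that it is negligible compared with $\Theta+\Omega$.

\begin{lemma}\label{lem:two}
The following inequalities hold:
\begin{enumerate}
\item[(i)] $\Lambda\ge\frac12\Theta-\Omega-\Xi$;
\item[(ii)] $\Lambda\ge\eps\Omega-\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:Z}(i) with $U=[n]$ to each value of $z$, and use $\Psi(p,w)\ge h(\tau p)+\tau p\ln w$. Since $\E p_v=1/q$, Lemma~\ref{lem:basic}(i) gives
\[
\Lambda+n\kappa\ge\sum_v\bigl(q\,\E h(\tau p_v)-\tau\,\E\ln A_v\bigr).
\]
Take $a=\tau x_v$ and $b=\tau p_v$ in \eqref{hell}. By Lemma~\ref{lem:basic}(ii), the linear term has conditional mean zero, and $x_v=0$ whenever $p_v=0$. Hence $\E h(\tau p_v)\ge\E h(\tau x_v)+\tau\,\E\delta_v$. Lemmas~\ref{lem:basic}(iii) and~\ref{lem:g} now yield
\[
\Lambda+n\kappa\ge\tau\Theta+\sum_v\E\,g(A_v)\ge\tau\Theta+n\kappa-\Omega-\Xi,
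\]
which proves (i).

For (ii), we place the new color on $W$ first. Given $\sigma$, put
\[
y_u=K^{-1}\exp\bigl(-2D+2d_W(u)/q\bigr)\qquad(u\in W),
\]
and choose $J\in\I(G[W])$ at random with probability proportional to $\prod_{u\in J}y_u$. Let $U$ be the set of vertices outside $W$ that have no neighbor in $J$. The union of $J$ with any independent set of $G[U]$ is independent in $G$. So \eqref{jensen} and Lemma~\ref{lem:basic}(i) give
\begin{equation}\label{three}
\Lambda+n\kappa\ge\E\Bigl[q\ln Z_{G[W]}(y)+q\sum_{u\in J}\ln\frac{z_u}{y_u}+q\ln Z_{G[U]}(z)\Bigr].
\end{equation}
We bound the three terms in turn.

Since $\ln(qy_u)=\frac\eps2\ln q+2d_W(u)/q>0$, Lemma~\ref{lem:Z}(ii) gives
\begin{equation}\label{term1}
q\ln Z_{G[W]}(y)\ge\sum_{u\in W}\Bigl(2+\frac{\frac\eps2\ln q-2}{1+d_W(u)/q}\Bigr)\ge(2+\eps)|W|.
\end{equation}
The last step holds for large $q$ because $(\frac\eps2\ln q-2)/(1+D)$ tends to $\eps/(1-\eps)$.

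Next, $z_u\ge1/K$ for $u\in W$, and such a vertex has at most $qD-d_W(u)$ neighbors outside $W$. Therefore
\begin{equation}\label{term2}
q\sum_{u\in J}\ln\frac{z_u}{y_u}\ge2\sum_{u\in J}\bigl(qD-d_W(u)\bigr)\ge2\bigl(n-|U|-|W|\bigr).
\end{equation}

For the third term, let $(\sigma',J')$ be an independent copy of $(\sigma,J)$, and let $A_v'$ and $U'$ be defined from it. By the concavity of $\Psi$ and Lemma~\ref{lem:basic}(ii)--(iii), every fixed $w>0$ satisfies
\[
q\,\E\Psi(p_v,w)\ge q\,\E\Psi(x_v,w)=\E\bigl[A_v'\Psi(1/A_v',w)\bigr].
\]
Applying Lemma~\ref{lem:Z}(i) to each value of $(U,z)$, we obtain
\[
q\,\E\ln Z_{G[U]}(z)\ge\sum_v\E\bigl[\one(v\in U)\,A_v'\Psi(1/A_v',1/A_v)\bigr].
\]
In the definition of $\Psi$, choose $t=\tau/A_v'$ if $v\in U'$, and $t=0$ otherwise. This gives
\[
A_v'\Psi(1/A_v',1/A_v)\ge\one(v\in U')\Bigl(g(A_v')+\tau\ln\frac{A_v'}{A_v}\Bigr).
\]
Exchanging the two copies shows that $\E[\one(v\in U\cap U')\ln(A_v'/A_v)]=0$. A vertex of $U'$ has $A_v'>K$, so Lemma~\ref{lem:g} and the inequality $\kappa<1$ yield
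\begin{equation}\label{term3}
q\,\E\ln Z_{G[U]}(z)\ge\kappa\,\E|U\cap U'|-\Xi\ge n\kappa-2\,\E(n-|U|)-\Xi .
\end{equation}
Substituting \eqref{term1}, \eqref{term2} and \eqref{term3} into \eqref{three} proves (ii).
\end{proof}

\begin{lemma}\label{lem:Gamma}
$\Gamma\le4\Theta$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. We have $x_v\le2p_v+2\delta_v$, and $x_v=0$ unless $T_v=\emptyset$. Hence
\begin{equation}\label{point}
x_v\min\{1,\lambda_v^+\}\le\one(T_v=\emptyset)\bigl(2p_v\lambda_v^++2\delta_v\bigr).
\end{equation}
If $u\in N(v)$ and $u>v$, then $p_v\one(T_v\subseteq\{u\})$ does not depend on $\sigma(u)$. By Lemma~\ref{lem:basic}(ii),
\[
\E\bigl[p_vx_u\one(T_v=\emptyset)\bigr]\le\E\bigl[p_vx_u\one(T_v\subseteq\{u\})\bigr]=\E\bigl[p_v\one(T_v=\{u\})\bigr].
\]
Moreover, $p_v=\delta_v$ when $T_v\ne\emptyset$. Summing over $u$ therefore gives
\[
\E\bigl[p_v\lambda_v^+\one(T_v=\emptyset)\bigr]\le\E\bigl[\delta_v\one(T_v\ne\emptyset)\bigr].
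\]
So the right side of \eqref{point} has mean at most $2\,\E\delta_v$, and the lemma follows from \eqref{order}.
\end{proof}

\begin{lemma}\label{lem:Xi}
$\Xi=O(D^2/K)\,(\Theta+\Omega)$.
\end{lemma}

\begin{proof}
Put $\eta=\eps/16$. We may assume that $1+1/\eta\le K\le q/3$. Call a vertex $v$ \emph{poor} if $K<A_v\le(\frac12+\eta)q$, and \emph{rich} if $A_v>(\frac12+\eta)q$. Every vertex outside $W$ is poor or rich. The main task is to bound
\[
\Upsilon=\sum_v\E\bigl[\one(v\text{ is poor})/A_v\bigr].
\]
We say that $\sigma$ is \emph{good at $v$} if it satisfies the following three conditions:
\begin{enumerate}
\item[(a)] $T_v\ne\emptyset$ and $(1+\eta)\lambda_v+3\eta|T_v|\le\ln(q/K)$;
\item[(b)] every $u\in T_v$ has $A_u>K$ and $x_u\le(1+\eta)^2p_u$;
\item[(c)] $\sum_{u\in N(v)}p_u\le(1+\eta)\lambda_v+1$.
\end{enumerate}

\claim1 $\sum_v\Pr\bigl(\text{(b) or (c) fails at }v\bigr)\le5\eta^{-2}D\,(\Theta+\Omega)$.

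\medskip
By the symmetry of the colors, $\Pr(u\in I\cap W)=\Pr(u\in W)/q$. If $x_u>(1+\eta)^2p_u$, then $\sqrt{x_u}-\sqrt{p_u}\ge\frac\eta2\sqrt{x_u}$, and so $x_u\le4\eta^{-2}\delta_u$. Neither $x_u$ nor $p_u$ depends on $\sigma(u)$, so Lemma~\ref{lem:basic}(ii) gives
\[
\Pr\bigl(u\in I\text{ and }x_u>(1+\eta)^2p_u\bigr)\le4\eta^{-2}\,\E\delta_u .
\]
Also, $p_u\le(1+\eta)x_u+(1+1/\eta)\delta_u$. Thus, if (c) fails, then $\sum_{u\in N(v)}\delta_u>\eta^2$. By Markov's inequality and the union bound,
\[
\Pr\bigl(\text{(b) or (c) fails at }v\bigr)\le\sum_{u\in N(v)}\Bigl(\frac{\Pr(u\in W)}q+5\eta^{-2}\,\E\delta_u\Bigr).
\]
Each $u$ has at most $qD$ neighbors, so summing over $v$ proves Claim 1.

\claim2 $\sum_v\E\bigl[\one(\sigma\text{ is good at }v)/A_v\bigr]\le6\Gamma/K$.

\medskip
Fix $v$. In this proof, we indicate the coloring at which each variable is evaluated. Consider the pairs $(\sigma,\varphi)$ in which $\sigma$ is good at $v$, and $\varphi$ arises from $\sigma$ by giving each $u\in T=T_v(\sigma)$ a color in $L_u(\sigma)\setminus\{1\}$. Since $T$ is independent, $\varphi$ is proper and $L_u(\varphi)=L_u(\sigma)$ for $u\in T$. Give the pair the weight
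\[
w(\sigma,\varphi)=\prod_{u\in T}\frac1{A_u(\sigma)-1}.
\]
Then $\sum_\varphi w(\sigma,\varphi)=1$ for each good $\sigma$. As $1\in L_v(\varphi)\subseteq L_v(\sigma)\cup\{1\}$, we also have
\begin{equation}\label{Av}
1/A_v(\sigma)\le2x_v(\varphi).
\end{equation}

Now fix $\varphi$. A coloring $\sigma$ paired with $\varphi$ is determined by the nonempty set $T\subseteq N(v)$, and $I(\sigma)=I(\varphi)\cup T$. For $u\in T$, condition (b) gives
\begin{equation}\label{factor}
\frac1{A_u(\sigma)-1}\le(1+\eta)x_u(\sigma)\le(1+\eta)^3p_u(\sigma).
\end{equation}
Since $x_u(\sigma)=x_u(\varphi)$ for $u\in T$, the first inequality in \eqref{factor} implies that
\begin{equation}\label{small}
\sum_\sigma w(\sigma,\varphi)\le e^{2\lambda_v(\varphi)}-1\le7\lambda_v(\varphi)\qquad\text{if }\lambda_v(\varphi)\le1 .
\end{equation}

We need a second bound for larger $\lambda_v(\varphi)$. For $T\subseteq N(v)$ and $u\in N(v)$, let $p_u^T$ be the value taken by $p_u$ when $I\cap[u-1]=(I(\varphi)\cup T)\cap[u-1]$, with $p_u^T=0$ if this event is impossible. Put
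\[
Q(T)=\prod_{u\in T}p_u^T\Big/\prod_{u\in N(v)}\bigl(1+p_u^T\bigr).
\]
The number $p_u^T$ depends only on $T\cap[u-1]$. So we can build a random set $T$ by scanning $N(v)$ in increasing order and accepting $u$ with probability $p_u^T/(1+p_u^T)$. This set has distribution $Q$, and hence $\sum_TQ(T)=1$. By \eqref{factor}, (c) and (a),
\[
w(\sigma,\varphi)\le\exp\Bigl(3\eta|T|+\sum_{u\in N(v)}p_u(\sigma)\Bigr)Q(T)\le\frac{eq}K\,Q(T).
\]
Together with \eqref{small}, this shows that
\[
\sum_\sigma w(\sigma,\varphi)\le\frac{3q}K\min\{1,\lambda_v(\varphi)\}
\]
for every $\varphi$. Summing \eqref{Av} over all pairs with their weights and dividing by $P_G(q)$, we get
\[
\E\bigl[\one(\sigma\text{ is good at }v)/A_v\bigr]\le\frac{6q}K\,\E\bigl[x_v\min\{1,\lambda_v\}\bigr].
\]
This proves Claim 2.

\claim3 $\Upsilon=O(D/K)\,(\Theta+\Omega)$.

\medskip
For $c\in[q]$, define $\lambda_{v,c}$ and $T_{v,c}$ in the same way as $\lambda_v$ and $T_v$, with the color $c$ in place of $1$. Then $\sum_c\lambda_{v,c}=\sum_c|T_{v,c}|=d(v)\le qD$. So the number of colors $c$ with $(1+\eta)\lambda_{v,c}+3\eta|T_{v,c}|>\ln(q/K)$ is at most
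\[
\frac{(1+4\eta)qD}{\ln(q/K)}=(1+4\eta)\frac{1-\eps}{2-\eps}\,q\le(1+4\eta)\Bigl(\frac12-4\eta\Bigr)q\le\Bigl(\frac12-2\eta\Bigr)q .
\]
If $v$ is poor, then $T_{v,c}\ne\emptyset$ for at least $(\frac12-\eta)q$ colors $c$. Hence at least $\eta q$ colors satisfy the analogue of (a). By the symmetry of the colors,
\[
\eta\Upsilon\le\sum_v\E\bigl[\one(v\text{ is poor and (a) holds at }v)/A_v\bigr].
\]
A poor vertex has $1/A_v<1/K$. By Claims 1 and 2, the right side is therefore at most $\bigl(5\eta^{-2}D(\Theta+\Omega)+6\Gamma\bigr)/K$. Claim 3 now follows from Lemma~\ref{lem:Gamma}.

\medskip
It remains to treat the rich vertices. Let $R$ be the number of ordered pairs of adjacent rich vertices. Each such pair $(u,v)$ has $|L_u\cap L_v|\ge2\eta q$. Since $A_u\le q\le qD$ and $d(v)\le qD$, we have $\min\{1,\lambda_{v,c}\}\ge|\{u\in N(v):c\in L_u\}|/(qD)$. By the symmetry of the colors,
\begin{equation}\label{R}
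\Gamma=\E\sum_v\frac1{A_v}\sum_{c\in L_v}\min\{1,\lambda_{v,c}\}\ge\frac1{q^2D}\,\E\sum_v\sum_{u\in N(v)}|L_u\cap L_v|\ge\frac{2\eta}{qD}\,\E R .
\end{equation}
A rich vertex $v$ satisfies $1/A_v-1/q\le2d(v)/q^2$, because $q-A_v\le d(v)$. The expected number of vertices that are not rich is at most $\Omega+q\Upsilon$. So the expected sum of the degrees of the rich vertices is at most $\E R+qD(\Omega+q\Upsilon)$. By \eqref{R},
\[
\Xi\le\Upsilon+\frac2{q^2}\bigl(\E R+qD(\Omega+q\Upsilon)\bigr)\le(1+2D)\Upsilon+\frac{D}{\eta q}\,\Gamma+\frac{2D}q\,\Omega .
\]
Claim 3 and Lemma~\ref{lem:Gamma} complete the proof.
\end{proof}

\section{Proof of the main result}\label{sec4}

We prove the two parts of Theorem~\ref{main} separately.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
If $P_G(q)=0$, both assertions are clear. Otherwise the results of Section~\ref{sec3} apply. Adding $\eps/2$ times Lemma~\ref{lem:two}(i) to Lemma~\ref{lem:two}(ii) gives
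\[
\Bigl(1+\frac\eps2\Bigr)\Lambda\ge\frac\eps4(\Theta+\Omega)-2\Xi .
\]
Since $D^2/K\to0$ as $q\to\infty$, Lemma~\ref{lem:Xi} gives $\Xi\le\frac\eps{16}(\Theta+\Omega)$ once $q$ is large in terms of $\eps$. Hence
\[
\Bigl(1+\frac\eps2\Bigr)\Lambda\ge\frac\eps8(\Theta+\Omega)\ge0,
\]
which proves \eqref{shame}. If $G$ has an edge, then its ends always have $A_v<q$, so $\Omega+\Xi>0$. It follows that $\Theta+\Omega>0$, and thus $\Lambda>0$.
\end{proof}

For part (ii), we use two standard facts about empirical distributions~\cite[Section~11.1]{CT}. Let $\beta$ be a probability vector on $[k]$ such that every $M\beta_c$ is an integer. Then at most $\exp(-M\sum_c\beta_c\ln\beta_c)$ sequences in $[k]^M$ have empirical distribution $\beta$. Also, $M$ independent samples from $\beta$ have empirical distribution $\beta$ with probability at least $(M+1)^{-k}$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
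Let $q$ be large in terms of $\eps$, and let the integer $r$ be large in terms of $q$. Put
\[
k=q+1,\qquad s=\lceil q/2\rceil,\qquad t=\lfloor q/2\rfloor,\qquad m=\Bigl\lfloor(1+\eps)\frac qk\ln q\Bigr\rfloor .
\]
Take disjoint sets $X$ and $Y$ with $|X|=sr$ and $|Y|=tr$. Give each vertex of $X$ exactly $tm$ half-edges and each vertex of $Y$ exactly $sm$ half-edges, so that each side has $M=stmr$ half-edges. Match the half-edges of the two sides by a uniformly random bijection, and merge parallel edges. The resulting bipartite graph $G$ has order $qr$, and $\Delta(G)\le sm\le\frac{1+\eps}2q\ln q$.

For a map $\sigma:X\cup Y\to[k]$, let $a_cr$ and $b_cr$ be the numbers of vertices of color $c$ in $X$ and in $Y$. Put
\[
\psi(a,b)=(a\ln a-a+1)+(b\ln b-b)+mab,
\]
which is symmetric in $a$ and $b$. Call $\sigma$ \emph{typical} if $\sum_c\psi(a_c,b_c)\le2/q$.

\claim1 For some outcome $G$, at least half of the proper $k$-colorings are typical.

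\medskip
Fix a map $\sigma$. The colors at the far ends of the half-edges of $X$ form a uniformly random sequence with empirical distribution $(b_c/t)_{c\in[k]}$. Such a sequence arises from independent samples by conditioning on their empirical distribution. Hence $\sigma$ is proper with probability at most
\[
(M+1)^k\prod_c\Bigl(1-\frac{b_c}t\Bigr)^{a_ctmr}\le(M+1)^k\exp\Bigl(-mr\sum_ca_cb_c\Bigr).
\]
At most $(s^st^t)^r\exp\bigl(-r\sum_c(a_c\ln a_c+b_c\ln b_c)\bigr)$ maps have prescribed values of all $a_c$ and $b_c$. Moreover, $\sum_c(1-a_c-b_c)=1$. So the expected number of proper $k$-colorings that are not typical is at most
\[
(qr+1)^{2k}(M+1)^k\,(es^st^t)^r\,e^{-2r/q}.
\]
On the other hand, reserving $s+1$ colors for $X$ and the other $t$ colors for $Y$ shows that every outcome has
\[
P_G(k)\ge(s+1)^{sr}t^{tr}\ge(es^st^t)^r\,e^{-r/q}.
\]
As $r$ is large, Claim 1 follows. We fix such a graph $G$.

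\medskip
Given a set $S\subseteq[k]$ and a coloring, call a vertex \emph{stray} if it lies in $X$ and has a color outside $S$, or lies in $Y$ and has a color in $S$.

\claim2 For every typical $\sigma$, there is $S\subseteq[k]$ with $k/3\le|S|\le2k/3$ for which at most $2rq^{-\eps/2}$ vertices are stray.

\medskip
Put $\theta=1-\eps/4$ and $\rho=q^{-1-\eps/2}$. Since $\theta(1+\eps)>1+\eps/2$, we have $e^{1-\theta m}\le\rho$. Let $a\ge b\ge0$. We use the inequalities $a\ln a-a+1\ge0$ and $b\ln b-b+\xi b\ge-e^{-\xi}$, the latter for any real $\xi$. If $a\ge\theta$, then
\begin{equation}\label{psi}
\psi(a,b)\ge b\ln b-b+\theta mb\ge b-e^{1-\theta m}\ge b-\rho .
\end{equation}
Suppose that $a<\theta$, and put $\zeta=\theta\ln\theta-\theta+1>0$. If $b\le m^{-1/3}$, then $\psi(a,b)\ge\zeta+b\ln b-b$. If $b>m^{-1/3}$, then $\psi(a,b)\ge m^{1/3}-1$. In both cases $\psi(a,b)\ge\zeta/2$ for large $q$.

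Thus $\psi\ge-\rho$ everywhere. A typical $\sigma$ therefore has $\psi(a_c,b_c)\le2/q+k\rho<\zeta/2$ for every $c$, and so $\max\{a_c,b_c\}\ge\theta$ for every $c$. Let $S=\{c:a_c\ge b_c\}$. Then $|S|\le s/\theta\le2k/3$ and $k-|S|\le t/\theta\le2k/3$. By \eqref{psi}, the number of stray vertices is
\[
r\sum_c\min\{a_c,b_c\}\le r\Bigl(\frac2q+k\rho\Bigr)\le2rq^{-\eps/2}.
\]
This proves Claim 2.

\medskip
By Claims 1 and 2, there is a family $\mathcal C$ of at least $2^{-k-1}P_G(k)$ proper $k$-colorings that satisfy Claim 2 with the same set $S$. Since $k=s+t+1$, either $|S|\ge s+1$ or $k-|S|\ge t+1$. The rest of the argument does not use that $s\ge t$. So we may exchange the two sides if necessary and assume that
\[
|S|\ge s+1 .
\]

\claim3 $|\mathcal C|\le(1+1/s)^{sr}\,e^{r/(5q)}\,P_G(q)$.

\medskip
For $\sigma\in\mathcal C$, call a vertex of $X$ \emph{crowded} if it has more than $s/2$ stray neighbors. Let $B$ be the set of vertices that are stray or crowded. Since all degrees are at most $qm$, we have $|B|=O(rq^{-\eps/2}\ln q)$. Both $S$ and its complement have at least $k/3$ elements. So there are distinct colors $c_0,c_1\in S$ and $c_2\notin S$ such that the set $B_0$ of vertices of $B$ with one of these colors satisfies
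\[
|B_0|\le\frac{9|B|}k\le\mu r,\qquad\text{where }\mu=q^{-1-\eps/3}.
\]
The number of possibilities for $c_0,c_1,c_2$, the set $B_0$ and the restriction of $\sigma$ to $B_0$ is at most $k^3(3eq/\mu)^{\mu r}\le e^{r/(10q)}$. Hence these data are constant on a subfamily $\mathcal C'$ with
\begin{equation}\label{sub}
|\mathcal C|\le e^{r/(10q)}|\mathcal C'| .
\end{equation}

For $\sigma\in\mathcal C'$, obtain $\sigma^*$ by recoloring $B_0\cap X$ with $c_1$ and $B_0\cap Y$ with $c_2$. Under $\sigma^*$, the colors $c_0$ and $c_1$ do not appear on $Y$, and $c_2$ does not appear on $X$. So $\sigma^*$ is proper. No new stray vertex is created, and hence no crowded vertex of $\sigma^*$ has color $c_0$. The map $\sigma\mapsto\sigma^*$ is injective on $\mathcal C'$.

Fix a coloring $\pi$ of $Y$ that is the restriction of some $\sigma^*$. For $u\in X$, let $j_u$ be the number of stray neighbors of $u$ under $\pi$, and let $\ell_u$ be the number of colors of $[k]$ missing from $N(u)$. Then
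\[
\ell_u\ge\max\{2,\,s+1-j_u\}\qquad\text{and}\qquad\sum_{u\in X}j_u\le2mrq^{1-\eps/2}.
\]
Exactly $\prod_{u\in X}(\ell_u-1)$ proper colorings of $G$ extend $\pi$ and avoid $c_0$. The number of colorings $\sigma^*$ that extend $\pi$ is at most $\prod_{j_u\le s/2}\ell_u\cdot\prod_{j_u>s/2}(\ell_u-1)$. The ratio of the second number to the first is at most
\[
\prod_{j_u\le s/2}\Bigl(1+\frac1{s-j_u}\Bigr)\le\Bigl(1+\frac1s\Bigr)^{sr}\exp\Bigl(\frac2{s^2}\sum_{u\in X}j_u\Bigr)\le\Bigl(1+\frac1s\Bigr)^{sr}e^{r/(10q)}.
\]
There are $P_G(q)$ proper $k$-colorings that avoid $c_0$. Summing over $\pi$ and using \eqref{sub} proves Claim 3.

\medskip
As $r$ is large, Claim 3 gives
\[
\frac1r\ln\frac{P_G(q+1)}{P_G(q)}\le s\ln\Bigl(1+\frac1s\Bigr)+\frac1{4q}=1-\frac3{4q}+O(q^{-2}).
\]
For large $q$ this is less than $q\ln(1+1/q)=1-\frac1{2q}+O(q^{-2})$. Since $G$ has order $qr$, it violates \eqref{shame}.
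\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $0<\eps<1$, and let $\Delta$ be large. Every integer $q\ge\frac{2+\eps}{1-\eps}\cdot\frac\Delta{\ln\Delta}$ satisfies $q\ge q_0$ and $\Delta\le\frac{1-\eps}2q\ln q$. The integer $q=\bigl\lfloor\frac2{1+\eps}\cdot\frac\Delta{\ln\Delta}\bigr\rfloor$ satisfies $q\ge q_0$ and $\frac{1+\eps}2q\ln q\le\Delta$. By Theorem~\ref{main},
\[
\frac2{1+\eps}\cdot\frac\Delta{\ln\Delta}\le q^*(\Delta)\le\frac{2+\eps}{1-\eps}\cdot\frac\Delta{\ln\Delta}+1 .
\]
Since $\eps$ is arbitrary, the corollary follows.
\end{proof}

\section{Further problems}\label{sec5}

Corollary~\ref{cor} implies that \eqref{shame} holds for all integers $q\ge\Delta(G)$ once $\Delta(G)$ is large. We have not tried to control $q_0$, so our proof does not decide this for small degrees.

\begin{problem}
Is $q^*(\Delta)\le\Delta$ for every $\Delta\ge1$?
\end{problem}

By Theorem~\ref{main}, the least maximum degree of a graph that violates \eqref{shame} at $q$ is $(\frac12+o(1))q\ln q$. The constant $\frac12$ is used in two separate places in Section~\ref{sec3}. One is Claim 3 in the proof of Lemma~\ref{lem:Xi}, where the worst case is a vertex with about $q/2$ available colors, as in our bipartite examples. The other is \eqref{term1}, which concerns vertices with few available colors and may have room to spare.

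\begin{problem}
Find the second-order term of the least maximum degree of a graph that violates \eqref{shame} at $q$. Is this minimum attained by a bipartite graph for every large $q$?
\end{problem}

\end{document}
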